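\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\deq}{\stackrel{\textrm{def}}{=}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Neg}{Neg}

\begin{document}

\title[Local positivity via B\'ezout's inequality]{Local positivity on surfaces via B\'ezout's inequality}
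\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note gives a short proof of the theorem of K\"uronya and Lozovanu \cite{KL} which describes nef and ample divisors on a surface by their Newton--Okounkov polygons. The proof rests on one linear inequality, and it treats ordinary and infinitesimal polygons at the same time.

Newton--Okounkov bodies were developed by Kaveh--Khovanskii \cite{KK} and Lazarsfeld--Musta\c t\u a \cite{LM}. On a smooth projective surface $X$, the construction takes a big divisor $D$ and an admissible flag $(C,x)$, that is, an irreducible curve with a smooth point on it. It returns a convex set $\Delta_{(C,x)}(D)\subseteq\RR^2_+$ recording how the effective divisors in the class of $D$ vanish along the flag. K\"uronya and Lozovanu found that the positivity of $D$ at $x$ is visible in the shape of this set near the origin.

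To state their result, let $\pi\colon X'\to X$ denote the blow-up of a point $x$, and $E$ its exceptional curve. For $\lambda\geq 0$, the standard and the inverted simplex of size $\lambda$ are
\[
\Delta_\lambda\deq\{(t,z)\in\RR^2_+\mid t+z\leq\lambda\}
\quad\text{and}\quad
\Delta^{-1}_\lambda\deq\{(t,z)\in\RR^2_+\mid z\leq t\leq\lambda\}\ .
\]
Both reduce to the origin when $\lambda=0$.

\begin{theoremA}[Nef and ample divisors, {\cite[Theorem A]{KL}}]
Let $D$ be a big $\RR$-divisor on a smooth projective surface $X$.
\begin{enumerate}
\item[(i)] The following are equivalent:
\begin{itemize}
\item $D$ is nef;
\item every $x\in X$ has an admissible flag $(C,x)$ with $(0,0)\in\Delta_{(C,x)}(D)$;
\item over every $x\in X$ there is a point $y\in E$ with $(0,0)\in\Delta_{(E,y)}(\pi^*D)$.
\end{itemize}
\item[(ii)] The following are equivalent:
\begin{itemize}
\item $D$ is ample;
\item every $x\in X$ has an admissible flag $(C,x)$ with $\Delta_\lambda\subseteq\Delta_{(C,x)}(D)$ for some $\lambda>0$;
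\item over every $x\in X$ there is a point $y\in E$ with $\Delta^{-1}_\lambda\subseteq\Delta_{(E,y)}(\pi^*D)$ for some $\lambda>0$.
\end{itemize}
\end{enumerate}
\end{theoremA}

In \cite{KL} this is deduced from a pointwise statement about the negative and null loci of $D$, whose definitions are recalled in Section~\ref{sec:zariski}. We prove that statement too.

\begin{theoremB}[Negative and null loci, {\cite[Theorems 2.4 and 3.8]{KL}}]
Let $D$ be a big $\RR$-divisor on $X$. For any admissible flag $(C,x)$ and any point $y\in E$ over $x$,
\begin{enumerate}
\item[(i)] $x\notin\Neg(D)\iff(0,0)\in\Delta_{(C,x)}(D)\iff(0,0)\in\Delta_{(E,y)}(\pi^*D)$;
\item[(ii)] $x\notin\Null(D)\iff\Delta_\lambda\subseteq\Delta_{(C,x)}(D)$ for some $\lambda>0$ $\iff\Delta^{-1}_\lambda\subseteq\Delta_{(E,y)}(\pi^*D)$ for some $\lambda>0$.
\end{enumerate}
\end{theoremB}

The original proof starts from the formula \cite[Theorem 6.4]{LM}, which computes the polygon from the Zariski decompositions of all the divisors $D-tC$. It controls these by the chamber structure of the big cone \cite{BKS}. It then reaches the infinitesimal case by showing that certain boundary points of the polygon are attained by effective divisors. Choi, Park and Won \cite[Section 4.2]{CPW} shortened the argument for ordinary flags, again using the formula of \cite{LM}. The criteria were extended to all dimensions in \cite{KL2,KL3,CHPW}, by means of restricted volumes, jet separation and Fujita approximation. The simplest treatment of both kinds of flags that we know of is due to Park and Shin \cite{PS}. It applies in every dimension, which ours does not. It relies on the volume formula for Newton--Okounkov bodies of graded linear series, and on the description of the restricted base locus by asymptotic multiplicities \cite{ELMNP}.

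None of these results is used here. The idea is that every curve $\Gamma$ through $x$ confines the polygon to a half-plane
\[
\mult_x(\Gamma)\,p_j\ \leq\ (D\cdot\Gamma)+c\,p_i\ ,
\]
where $c$ is a constant and $p_i,p_j$ are the two coordinates in a suitable order (after a shear, in the infinitesimal case). The inequality is linear in the divisor, so it can be checked one curve at a time. For curves other than $\Gamma$ it follows from B\'ezout's inequality, and for $\Gamma$ itself it holds once $c$ is large. The value of $c$ is irrelevant, because $\Delta_\lambda$ has a vertex with $p_i=0$ and $p_j=\lambda$. At that vertex we read off $(D\cdot\Gamma)\geq\lambda\mult_x(\Gamma)$. The rest of Theorem~A comes from Kodaira's lemma and basic properties of ample divisors. In particular, its proof involves neither volumes nor Zariski decomposition. Theorem~B needs only the single Zariski decomposition that defines $\Neg(D)$ and $\Null(D)$.

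The closest precedent is the proof of \cite[Proposition 4.7]{KL}; see also \cite[Remark 1.8]{KL}. There B\'ezout's inequality bounds the Seshadri constant of an ample divisor. It is applied to divisors whose valuation vectors lie exactly on the axes, and the existence of these divisors is derived from Theorem~B. What we add is the term $c\,p_i$. With it the inequality holds for every effective divisor and passes to the closure, so we never need to know which boundary points are attained.

As the resulting bound is sharp, it also leads quickly to the formula for moving Seshadri constants.

\begin{theoremC}[Moving Seshadri constants, {\cite[Theorem D]{KL}}]
Let $D$ be a big $\RR$-divisor on $X$, let $x\notin\Neg(D)$ and $y\in E$. Then
\[
\epsilon(\|D\|;x)=\sup\{\lambda\geq0\mid\Delta^{-1}_\lambda\subseteq\Delta_{(E,y)}(\pi^*D)\}\ .
\]
\end{theoremC}

Section~1 lists the standard facts we assume and sets up a common notation for the two kinds of flags. Theorems~A and~B are proved in Section~2, and Theorem~C in Section~3.

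\section{Notation and preliminary remarks}

Throughout, $X$ is a smooth complex projective surface. A \emph{divisor} is an $\RR$-divisor, a \emph{curve} is reduced and irreducible, and $\equiv$ is numerical equivalence. We write $e_1,e_2$ for the standard basis of $\RR^2$. By B\'ezout's inequality we mean that distinct curves $G$ and $\Gamma$ satisfy
\begin{equation}\label{eq:bezout}
(G\cdot\Gamma)\ \geq\ (G\cdot\Gamma)_x\ \geq\ \mult_x(G)\mult_x(\Gamma)\ ,
\end{equation}
the middle term being the local intersection number at $x$.

\subsection{Big and nef divisors}
We use the following textbook facts \cite[Sections 1.3, 1.4 and 2.2]{PAG}. Ampleness is an open numerical condition, and the sum of an ample and a nef divisor is ample. An ample divisor is numerically equivalent to an effective one missing any given finite set of points. A divisor is big exactly when it is the sum of an ample and an effective divisor (Kodaira's lemma).

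The next refinement of Kodaira's lemma is well known; compare \cite[Lemma 1.1]{KL}.

\begin{lemma}\label{lem:kodaira}
A big and nef divisor $P$ can be written as $P=A+F$, where $A$ is ample, $F$ is effective, and $(P\cdot\Gamma)=0$ for every component $\Gamma$ of $F$.
\end{lemma}

\begin{proof}
Write $P=A'+F_0+F_1$ with $A'$ ample and $F_0,F_1$ effective, so that $P$ has degree zero on the components of $F_0$ and positive degree on those of $F_1$. For $k\gg0$ the divisor $kP+F_1$ is nef, since this has to be tested only on the finitely many components of $F_1$. Hence $A'+kP+F_1$ is ample. Now divide the equality $(k+1)P=(A'+kP+F_1)+F_0$ by $k+1$.
\end{proof}

\subsection{Ordinary and infinitesimal Newton--Okounkov polygons}
The valuation $\nu_{(C,x)}$ of an admissible flag is the $\RR$-linear map from divisors to $\RR^2$ given on curves by
\[
\nu_{(C,x)}(C)=(1,0)\ ,\qquad \nu_{(C,x)}(\Gamma)=\big(0,(\Gamma\cdot C)_x\big)\quad\text{for }\Gamma\neq C\ .
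\]
As in \cite[Section 1.2]{KL}, the Newton--Okounkov polygon of a big divisor $D$ is
\[
\Delta_{(C,x)}(D)\deq\overline{\{\nu_{(C,x)}(F)\mid F\text{ effective},\ F\equiv D\}}\ .
\]
It is convex because $\nu_{(C,x)}$ is linear. For the agreement with the definition by sections in \cite{LM}, see \cite[Proposition 1.4]{KL2}.

Infinitesimal polygons can also be described by divisors on $X$. An effective divisor $G\equiv\pi^*D$ on $X'$ has $(G\cdot E)=0$, so $G=\pi^*\pi_*G$. Thus the divisors contributing to $\Delta_{(E,y)}(\pi^*D)$ are exactly the $\pi^*F$ with $F$ effective and $F\equiv D$. If a curve $\Gamma\subseteq X$ has multiplicity $m$ at $x$ and proper transform $\Gamma'$, then $\pi^*\Gamma=\Gamma'+mE$ and $(\Gamma'\cdot E)=m$. Therefore
\begin{equation}\label{eq:inf}
\nu_{(E,y)}(\pi^*\Gamma)=(m,k)\ ,\qquad\text{where }0\leq k=(\Gamma'\cdot E)_y\leq m\ .
\end{equation}
The shear $\sigma(t,z)\deq(t-z,z)$ maps $\Delta^{-1}_\lambda$ onto $\Delta_\lambda$. This is the usual straightening of infinitesimal bodies (see for instance \cite{FL}), and it lets us use one notation for both cases.

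\begin{definition}
A \emph{flag at $x$} is either an admissible flag $(C,x)$, called \emph{ordinary}, or a pair $(E,y)$ with $y\in E$, called \emph{infinitesimal}. For a divisor $F$ on $X$ we put $w(F)\deq\nu_{(C,x)}(F)$ in the first case and $w(F)\deq\sigma(\nu_{(E,y)}(\pi^*F))$ in the second. We write $w=(w_1,w_2)$ and set
\[
\Delta(D)\deq\overline{\{w(F)\mid F\text{ effective},\ F\equiv D\}}\ .
\]
\end{definition}

So $\Delta(D)$ is $\Delta_{(C,x)}(D)$ or $\sigma(\Delta_{(E,y)}(\pi^*D))$. Every condition on polygons in Theorems~A and~B now reads $\Delta_\lambda\subseteq\Delta(D)$, with $\lambda=0$ in part (i) and $\lambda>0$ in part (ii).

\begin{lemma}\label{lem:flag}
For any flag at $x$, the linear map $w$ has the following properties.
\begin{enumerate}
\item[(a)] If $F$ is effective, then $w(F)\in\RR^2_+$, and $w(F)=0$ exactly when $x\notin\Supp(F)$.
\item[(b)] There are curves $C_1,C_2$ with $w(C_1)=e_1$ and $w(C_2)=e_2$.
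\item[(c)] Let $\{i,j\}=\{1,2\}$, and let $\Gamma$ be a curve with $w_i(\Gamma)>0$. Then $(G\cdot\Gamma)\geq\mult_x(\Gamma)\,w_j(G)$ for every curve $G\neq\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear from the values of $w$ on curves. For (b), take two curves that are smooth and transversal at $x$. Choose $C_1=C$ in the ordinary case, and let $C_2$ have tangent direction $y$ in the infinitesimal case.

Part (c) follows from \eqref{eq:bezout} whenever $w_j(G)\leq\mult_x(G)$. This holds for infinitesimal flags by \eqref{eq:inf}, and for ordinary flags when $j=1$. In the remaining case the flag is ordinary and $w_1(\Gamma)>0$, so $\Gamma=C$. The claim is then $(G\cdot C)\geq(G\cdot C)_x$, which is again part of \eqref{eq:bezout}.
\end{proof}

\subsection{Zariski decomposition}\label{sec:zariski}
This subsection is not needed for Theorem~A. A big divisor $D$ has a unique Zariski decomposition $D=P+N$ (see \cite{Z,F}, and \cite{BKS} for real coefficients). Here $P$ is nef, $N$ is effective, $P$ has degree zero on each component of $N$, and these components have a negative definite intersection matrix. One defines $\Neg(D)$ as the support of $N$, and $\Null(D)$ as the union of the curves $\Gamma$ with $(P\cdot\Gamma)=0$. Thus $\Neg(D)\subseteq\Null(D)$.

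The following lemma is known (compare \cite[Lemma 1.10]{KL} and \cite[Theorem C]{KL2}). We prove it by the classical negativity argument.

\begin{lemma}\label{lem:zariski}
The divisor $P$ is big, and $\Delta(D)=w(N)+\Delta(P)$ for every flag at $x$.
\end{lemma}

\begin{proof}
Let $F\equiv D$ be effective. Write $F-N=G-M$, with $G$ and $M$ effective and without common components. Then $M$ is supported on $N$, so
\[
0=(P\cdot M)=(G\cdot M)-(M^2)\geq-(M^2)\ .
\]
Negative definiteness forces $M=0$, that is, $F\geq N$. Hence the effective divisors in the class of $D$ are obtained by adding $N$ to those in the class of $P$, which gives the formula. Finally, write $D\equiv A+F'$, where $F'$ is effective and $A$ is an effective ample divisor sharing no component with $N$. Then $A+F'\geq N$ gives $F'\geq N$, so $P\equiv A+(F'-N)$ is big.
\end{proof}

\section{Newton--Okounkov polygons and positivity of divisors}

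\subsection{Simplices versus intersection numbers}
Fix a point $x\in X$ and a flag at $x$ of either kind. The first proposition is the main step.

\begin{proposition}\label{prop:bound}
Let $D$ be a big divisor with $\Delta_\lambda\subseteq\Delta(D)$ for some $\lambda\geq0$. Then every curve $\Gamma$ through $x$ satisfies
\[
(D\cdot\Gamma)\ \geq\ \lambda\mult_x(\Gamma)\ .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flag}(a) there is an index $i$ with $w_i(\Gamma)>0$. Let $j$ be the other index, and consider the linear form
\[
\ell(F)\deq(F\cdot\Gamma)+c\,w_i(F)-\mult_x(\Gamma)\,w_j(F)
\]
on divisors, where $c\geq0$ is so large that $\ell(\Gamma)\geq0$. By Lemma~\ref{lem:flag}(c), $\ell$ is non-negative on all other curves as well. Hence $\ell(F)\geq0$ for every effective divisor $F$. Taking $F\equiv D$ and passing to the closure, we obtain
\begin{equation}\label{eq:halfplane}
\mult_x(\Gamma)\,p_j\ \leq\ (D\cdot\Gamma)+c\,p_i\qquad\text{for all }(p_1,p_2)\in\Delta(D)\ .
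\end{equation}
Now substitute the point $\lambda e_j\in\Delta_\lambda$.
\end{proof}

\begin{example}
The term $c\,p_i$ cannot be dropped from \eqref{eq:halfplane}. Let $X$ be the blow-up of $\PP^2$ at a point, $\Gamma$ the exceptional curve, and $D$ the pull-back of a line. Let $C$ be the proper transform of a line through the blown-up point, and $\{x\}=C\cap\Gamma$. Then $(D\cdot\Gamma)=0$, and \eqref{eq:halfplane} holds for the flag $(C,x)$ with $c=1$, where it reads $p_1\leq p_2$. The divisor $C+\Gamma\equiv D$ has valuation vector $(1,1)$, so no smaller $c$ works.
\end{example}

The opposite direction is the usual perturbation argument; compare \cite[Sections 2 and 3]{KL2}.

\begin{proposition}\label{prop:simplex}
Let $P$ be a big and nef divisor. Then $(0,0)\in\Delta(P)$. If moreover $(P\cdot\Gamma)>0$ for every curve $\Gamma$ through $x$, then $\Delta_\lambda\subseteq\Delta(P)$ for some $\lambda>0$.
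\end{proposition}

\begin{proof}
If $G$ is effective and $P-G$ is ample, then $w(G)\in\Delta(P)$. Indeed, there is an effective $H\equiv P-G$ missing $x$, and $w(G+H)=w(G)$.

Write $P=A+F$ as in Lemma~\ref{lem:kodaira}. For $0<\delta<1$ the divisor $P-\delta F=(1-\delta)P+\delta A$ is ample, so $\delta\,w(F)\in\Delta(P)$. Letting $\delta\to0$ gives $(0,0)\in\Delta(P)$.

Under the additional hypothesis no component of $F$ contains $x$, so $w(F)=0$. Take $C_1,C_2$ as in Lemma~\ref{lem:flag}(b). For small $\lambda>0$ both divisors $P-(F+\lambda C_i)=A-\lambda C_i$ are ample. Hence $\lambda e_1,\lambda e_2\in\Delta(P)$, and $\Delta_\lambda\subseteq\Delta(P)$ by convexity.
\end{proof}

\subsection{The global and local criteria}

\begin{proof}[Proof of Theorem A]
If $D$ is nef, respectively ample, then Proposition~\ref{prop:simplex} gives the stated conditions for every flag at every point.

Conversely, suppose that at each point $x$ there is a flag, of either kind, with $\Delta_{\lambda(x)}\subseteq\Delta(D)$ for some $\lambda(x)\geq0$. Given a curve $\Gamma$, pick any $x\in\Gamma$. Proposition~\ref{prop:bound} yields $(D\cdot\Gamma)\geq\lambda(x)\geq0$, so $D$ is nef. If all $\lambda(x)$ are positive, then $D$ has positive degree on every curve. In Lemma~\ref{lem:kodaira} for $P=D$ we then have $F=0$, so $D$ is ample.
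\end{proof}

\begin{proof}[Proof of Theorem B]
Fix a flag at $x$ of either kind, and let $D=P+N$ be the Zariski decomposition. By Lemma~\ref{lem:zariski}, $P$ is big and $\Delta(D)=w(N)+\Delta(P)$.

(i) The set $\Delta(P)$ lies in $\RR^2_+$, and it contains the origin by Proposition~\ref{prop:simplex}. Since $w(N)\in\RR^2_+$, the origin lies in $\Delta(D)$ exactly when $w(N)=0$, that is, when $x\notin\Neg(D)$.

(ii) Each of the conditions implies $x\notin\Neg(D)$, by the inclusion $\Neg(D)\subseteq\Null(D)$ or by (i). So we may assume that $\Delta(D)=\Delta(P)$. Now $x\notin\Null(D)$ means that $(P\cdot\Gamma)>0$ for all curves $\Gamma$ through $x$. By Propositions~\ref{prop:bound} and~\ref{prop:simplex}, this holds if and only if $\Delta_\lambda\subseteq\Delta(P)$ for some $\lambda>0$.
\end{proof}

\section{Application to moving Seshadri constants}

The Seshadri constant of a nef divisor $P$ at $x$ is
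\[
\epsilon(P;x)\deq\inf_{\Gamma\ni x}\frac{(P\cdot\Gamma)}{\mult_x(\Gamma)}=\max\{t\geq0\mid\pi^*P-tE\text{ is nef}\}\ ,
\]
see \cite[Proposition 5.1.5]{PAG}. The moving Seshadri constant $\epsilon(\|D\|;x)$ of a big divisor $D$ is zero if $x\in\Null(D)$. Otherwise it is the supremum of $\epsilon(A;f^{-1}(x))$ over all decompositions
\begin{equation}\label{eq:decomposition}
f^*D=A+F\ ,
\end{equation}
where $f\colon Y\to X$ is a birational morphism of smooth projective surfaces that is an isomorphism near $x$, the divisor $A$ is ample, and $F$ is effective and misses $f^{-1}(x)$.

In this section the flag is $(E,y)$. We need one more standard observation; the same use of Serre vanishing appears in \cite[Remark 2.13]{KL}.

\begin{lemma}\label{lem:serre}
If $A$ is ample and $0<t<\epsilon(A;x)$ is rational, then $\Delta_t\subseteq\Delta(A)$.
\end{lemma}

\begin{proof}
The divisor $\pi^*A-sE$ is ample for small $s>0$ and nef for $s=\epsilon(A;x)$, hence ample for $s=t$. Choose a $\QQ$-divisor $A'$ with class close to that of $A$, such that $A-A'$ and $L\deq\pi^*A'-tE$ are ample. Let $H\equiv A-A'$ be effective and miss $x$. For large and divisible $m$, Serre vanishing makes the restriction map
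\[
H^0(X',\mathcal{O}_{X'}(mL))\longrightarrow H^0(E,\mathcal{O}_E(mL))=H^0(\PP^1,\mathcal{O}_{\PP^1}(mt))
\]
surjective. So for each point $q\in E$ there is $G\in|mL|$ with $G|_E=mt\cdot q$. The effective divisor $\frac1mG+tE+\pi^*H\equiv\pi^*A$ has valuation vector $(t,0)$ if $q\neq y$, and $(t,t)$ if $q=y$. Thus $\Delta(A)$ contains $te_1$ and $te_2$. It contains the origin by Proposition~\ref{prop:simplex}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $\xi\deq\sup\{\lambda\geq0\mid\Delta_\lambda\subseteq\Delta(D)\}$. If $x\in\Null(D)$, then $\xi=0$ by Theorem~B, as required. Assume that $x\notin\Null(D)$, and let $D=P+N$ be the Zariski decomposition. We show that
\[
\xi\ \leq\ \epsilon(P;x)\ \leq\ \epsilon(\|D\|;x)\ \leq\ \xi\ .
\]
The first inequality is Proposition~\ref{prop:bound}, because $\Delta(D)=\Delta(P)$ by Lemma~\ref{lem:zariski}.

For the second, write $P=A+F$ as in Lemma~\ref{lem:kodaira}. For $0<\delta<1$,
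\[
D=\big((1-\delta)P+\delta A\big)+(\delta F+N)
\]
is a decomposition of type \eqref{eq:decomposition}, and its ample part has Seshadri constant at least $(1-\delta)\epsilon(P;x)$.

For the third, take any decomposition \eqref{eq:decomposition} and transport the flag to $Y$. If $G\equiv A$ is effective, then $f_*(G+F)\equiv D$ is effective and agrees with $G$ near $x$. Hence $\Delta(A)\subseteq\Delta(D)$, and Lemma~\ref{lem:serre} on $Y$ gives $\epsilon(A;f^{-1}(x))\leq\xi$.
\end{proof}

\end{document}
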